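\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}

\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\td}{\mathrm d}
\newcommand{\te}[1]{\mathrm e^{#1}}
\newcommand{\ii}{\mathrm i}
\newcommand{\bT}{\boldsymbol T}
\newcommand{\bI}{\boldsymbol I}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\ME}{\mathrm{ME}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{On the optimal rate of phase-type approximation\\ of maxima and first passage laws of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first passage laws of a general L\'evy process are limits of explicit laws, those of processes with phase-type positive jumps. In this paper it is determined how fast the error can be made to decrease with the number $m$ of phases. Up to its exit from an interval, every L\'evy process is approximated pathwise within a universal multiple of $\sqrt{\log m/m}$. If the positive jumps have a moment of order greater than one, the same rate holds for one-sided passage, uniformly in time and on average over the level. For matrix-exponential jumps of order $m$ the rate is $\log m/m$. Both rates are shown to be optimal, logarithm included, and the one-sided bound is shown to fail without a restriction on the large positive jumps. Error bounds for the ladder process are also derived. The lower bounds rest on a version of the Aldous--Shepp inequality for distributions with peaks at many scales.
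\end{abstract}

\section{Introduction}
The maximum of a L\'evy process and its first passage time $T(a)$ over a level $a$ describe ruin in insurance, overflow in queues and barrier events in finance. When there are jumps of both signs their laws are seldom available in closed form. An important exception is formed by the processes whose positive jumps are of phase-type, studied by Mordecki \cite{Mor} and Asmussen et al.\ \cite{AAP}. Pistorius \cite{Pis} expressed the passage law and the ladder process of such a process through a matrix Wiener--Hopf factorisation. He also showed, by weak convergence, that these formulas approximate the passage law of a general L\'evy process. Lewis and Mordecki \cite{LM} later extended the explicit factorisation to matrix-exponential jumps.

The approximation result of \cite{Pis} does not say how large the matrices have to be. Error bounds have since been found for special models. See Vatamidou et al.\ \cite{VAVZ} and Peralta et al.\ \cite{PRXY} for ultimate ruin in the Cram\'er--Lundberg model, and Hackmann and Kuznetsov \cite{HK} for the exponent of a process with completely monotone jumps. For a single distribution of order $m$, the least coefficient of variation is $m^{-1/2}$ in the phase-type case (Aldous and Shepp \cite{AS}), and asymptotically $\pi/m$ in the matrix-exponential case with real poles (Battagliola and Peralta \cite{BP}). We know of no earlier rate that covers all L\'evy processes, nor of a matching lower bound.

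In this paper the optimal rate is shown to be $\sqrt{\log m/m}$ for phase-type jumps and $\log m/m$ for matrix-exponential jumps. Up to the exit from an interval, the upper bound holds for every L\'evy process with an absolute constant, and it covers the joint law of passage time and overshoot (Theorem \ref{thm:exit} and Corollary \ref{cor:joint}). Without a lower barrier it holds uniformly in the time horizon, with a constant that depends only on a moment of the large positive jumps (Theorem \ref{thm:passage}). The drift, the Gaussian part and the negative jumps are arbitrary, so that the bound does not deteriorate near zero mean. The approximating process is explicit, and its phase generator does not depend on the given process.

No other process with $m$ phases achieves a better order in the worst case, even if its drift, Gaussian part and negative jumps are chosen freely (Theorem \ref{thm:lower}). Thus a process is harder to approximate than a single jump. The logarithm counts the scales of jump sizes, each of which needs phases of its own. Finally, the restriction on the large jumps in the one-sided problem cannot be removed: over all L\'evy processes the rate is worse by a power of $m$ (Theorem \ref{thm:large}). The exact rate in that last setting is not determined here.

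Section \ref{sec:prel} collects the tools and constructs the approximating process. The upper bounds are proved in Sections \ref{sec:exit} and \ref{sec:passage}, the latter of which also treats the ladder process. Section \ref{sec:lower} establishes optimality, and Section \ref{sec:large} deals with large jumps.

\section{Preliminaries}\label{sec:prel}
Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $C_p$ depends on $p$ only. We write $x^+=x\vee0$.

\subsection{Phase-type and matrix-exponential L\'evy processes}
Let $\ME_m$ be the class of L\'evy processes whose L\'evy measure has on $(0,\infty)$ a density $\ba\te{\bT x}\bt$. Here $\bT$ is a matrix of order at most $m$ whose eigenvalues have negative real parts, $\ba$ is a row vector and $\bt$ a column vector. The subclass $\PH_m$ is obtained by requiring that $\bT$ is the generator of a transient Markov chain, $\bt=-\bT\mathbf 1$ and $\ba\ge0$. The drift, the Gaussian coefficient and the negative jumps are unrestricted. To treat both classes together, let $(\mathcal C_m,\varepsilon_m)$ stand for either of the pairs
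\[
\Bigl(\PH_m,\ \sqrt{\frac{\log m}{m}}\Bigr),\qquad \Bigl(\ME_m,\ \frac{\log m}{m}\Bigr).
\]

For a L\'evy process $X$ let $M_t$ and $I_t$ be the running supremum and infimum, and let $T(a)=\inf\{t:X_t>a\}$. The process is added as an index when necessary. For $R>0$ two errors will be considered. The first is
\[
d_R(X,Y)=\sup_{t\ge0}\int_0^R\bigl|\Prob(T_X(a)\le t)-\Prob(T_Y(a)\le t)\bigr|\,\td a .
\]
Some averaging over $a$ is unavoidable, since $M^X_t$ may have atoms. Let $\mathcal F_R$ be the set of $1$-Lipschitz functions on $[0,\infty)$ that are constant on $[R,\infty)$. As $\{M_t>a\}\subset\{T(a)\le t\}\subset\{M_t\ge a\}$,
\begin{equation}\label{eq:dual}
d_R(X,Y)=\sup_{t\ge0}\ \sup_{f\in\mathcal F_R}\bigl|\Exp f(M^X_t)-\Exp f(M^Y_t)\bigr|.
\end{equation}
The second error is pathwise. With $[x]=(-R)\vee x\wedge R$ and $\tau_R=\inf\{t:|X_t|>R\}$, put
\[
D_R(X,Y)=\inf\ \Exp\sup_{t\le\tau_R}\bigl|[X_t]-[Y_t]\bigr|,
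\]
the infimum being taken over all couplings of $X$ and $Y$.

\subsection{Wiener--Hopf factorisation and classical estimates}
Let $e(q)$ be an independent exponential time of rate $q$, and let $\kappa^\pm(q,s)$ be the exponents of the ascending and descending ladder processes. The following facts can be found in \cite[Ch.~VI]{Ber}. The variables $M_{e(q)}$ and $M_{e(q)}-X_{e(q)}$ are independent, the second being distributed as the supremum of $-X$ at $e(q)$, and
\begin{equation}\label{eq:spitzer}
\varphi(q,s):=\Exp\te{-sM_{e(q)}}=\frac{\kappa^+(q,0)}{\kappa^+(q,s)}
=\exp\int_0^\infty\te{-qr}\bigl(\Exp\te{-sX_r^+}-1\bigr)\frac{\td r}{r}.
\end{equation}

Let $\lambda_1,\lambda_2,\dots$ be a uniform stick-breaking of $[0,t]$. That is, $\lambda_1$ is uniform on $[0,t]$, $\lambda_2$ is uniform on $[0,t-\lambda_1]$, and so on. Then $\Exp\sum_kg(\lambda_k)=\int_0^tg(r)\,\td r/r$ for $g\ge0$. If $X^{(k)}$ and $\widetilde M$ are independent copies of $X$ and $M$, independent of the sticks, then by \cite{PUB,GM2}
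\begin{equation}\label{eq:stick}
M_t\overset{d}{=}\sum_k\bigl(X^{(k)}_{\lambda_k}\bigr)^+\overset{d}{=}X_{\lambda_1}^++\widetilde M_{t-\lambda_1}.
\end{equation}

If $X$ has Gaussian coefficient $\sigma$ and L\'evy measure $\nu$, the concentration inequality for infinitely divisible laws \cite[Ch.~III]{Pet} reads
\begin{equation}\label{eq:conc}
\sup_x\Prob(|X_r-x|\le w)\le\frac{C}{\sqrt{rG(w)}},\qquad
G(w)=\frac{\sigma^2}{w^2}+\int_\R\Bigl(1\wedge\frac{y^2}{w^2}\Bigr)\nu(\td y).
\end{equation}
Finally, let $Z$ be a centred pure-jump L\'evy process with jumps bounded by $\ell$ and variance $v>0$ per unit time, and let $B$ be a Brownian motion with the same variance. For each $r>0$,
\begin{equation}\label{eq:clt}
\sup_x|\Prob(Z_r\le x)-\Prob(B_r\le x)|\le\frac{C\ell}{\sqrt{vr}},\qquad \Exp(Z_r-B_r)^2\le C\ell^2,
\end{equation}
the latter for a suitable coupling of $Z_r$ and $B_r$. The first bound is the Berry--Esseen theorem. The second is Fournier's consequence \cite[Sec.~4]{Fou} of a theorem of Rio \cite{Rio}.

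\subsection{The approximating process}\label{ssec:approx}
The first step is to blur each jump size without changing its mean.

\begin{Lemma}\label{lem:kernel}
Let $0<\eta\le1/4$ and $0<\ell<L$. There are a generator $\bT$ of order at most $C\eta^{-2}\log(2L/\ell)$ and a measurable family of phase-type laws $\pi_y$, $\ell\le y\le L$, all with generator $\bT$, such that $\pi_y$ has mean $y$ and variance at most $\eta^2y^2$. With matrix-exponential laws the same is achieved with order at most $C\eta^{-1}\log(2L/\ell)$.
\end{Lemma}

\begin{proof}
Cover $[\ell,L]$ by dyadic intervals and take $\bT$ block diagonal. By scaling, it suffices to treat one interval of the form $[x,2x]$ with order $C\eta^{-2}$, respectively $C\eta^{-1}$.

In the phase-type case let $n=\lceil2\eta^{-2}\rceil$ and $y\in[n,2n]$. Mix the unit rate Erlang laws with $\lfloor y\rfloor$ and $\lceil y\rceil$ stages so that the mean is $y$. The variance is at most $y+1/4\le\eta^2y^2$, and $2n$ phases suffice.

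In the matrix-exponential case we use a kernel of Jackson type. (For one value of $y$ the optimal law with real poles is found in \cite{BP}; here a whole range of means is needed with the same pole.) Let $P_n$ be the Chebyshev polynomial of odd degree $n$. For $z\in[n,5n]$ and $x\ge0$ set
\[
f_z(x)=\Bigl(\te{-x}\sum_{k\le12n}\frac{x^k}{k!}\Bigr)\Bigl(\frac{P_n(u)}{nu}\Bigr)^4,\qquad u=\frac{x-z}{50n}\ge-\frac1{10}.
\]
The first factor is a Poisson probability. It is at most $1\wedge2^{12n}\te{-x/2}$, and it is at least $1/2$ for $x\le6n$. For $|u|\le1$ we have $|P_n(u)|=|\sin(n\arcsin u)|\le1\wedge n|u|$. For $u>1$ we have $P_n(u)\le(2u)^n$, whence $f_z(x)\le2^{12n}\te{-25nu}(2u)^{4n}\le\te{-9nu}$. Consequently
\[
c\,\mathbf 1_{\{|x-z|\le1\}}\le f_z(x)\le C(1+|x-z|)^{-4}.
\]
After normalisation $f_z$ therefore has variance at most $C$, and its mean is continuous in $z$ and within $C$ of $z$. For large $n$ each $y\in[2n,4n]$ occurs as a mean, and we take the smallest corresponding $z$. The density is $\te{-x}$ times a polynomial of degree less than $16n$, so it is represented with the Erlang matrix of order $16n$. It remains to take $n$ of order $C/\eta$.
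\end{proof}

Fix $R>0$ and $p\in(1,2]$, and put
\[
\ell=\eta^3R,\qquad L=3R\,\eta^{-1/(p-1)}.
\]
Choose $\eta=C_p\varepsilon_m$ with a constant for which the order in Lemma \ref{lem:kernel} is at most $m$. We take $m$ so large, depending on $p$ only, that $\eta\le1/4$. For $y\ge\ell$ let $\xi_y$ have law $\pi_{y\wedge L}$.

Let $X$ be any L\'evy process, with L\'evy measure $\nu$. Replacing each jump $y\ge\ell$ by an independent copy of $\xi_y$ gives a L\'evy process $X'$. Next, as in \cite{AR}, replace the compensated sum $Z$ of the jumps of $X$ in $(0,\ell)$ by a Brownian motion $B$ with the same variance $v=\int_{(0,\ell)}y^2\nu(\td y)$. The result
\[
X^m=X'-Z+B
\]
belongs to $\mathcal C_m$, since its L\'evy measure on $(0,\infty)$ is $\int_{[\ell,\infty)}\pi_{y\wedge L}\,\nu(\td y)$. If $v=0$ the second replacement is void, and the corresponding estimates below are to be omitted.

\section{Exit from an interval}\label{sec:exit}
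The first result needs no assumption on the process. One may take $p=2$ in it.

\begin{Thm}\label{thm:exit}
For every L\'evy process $X$ and every $R>0$,
\[
D_R(X,X^m)\le C_pR\,\varepsilon_m .
\]
\end{Thm}

It gives a rate for the joint law of passage time and overshoot, the pair considered in \cite[Prop.~1]{Pis}, in the presence of a lower barrier.

\begin{Cor}\label{cor:joint}
Let $A_X(a,b,x)=\{T(a)\le t,\ I_{T(a)}\ge-b,\ X_{T(a)}\le x\}$. For every $X$ and $t$,
\[
R^{-3}\int_{[0,R]^3}\bigl|\Prob(A_X(a,b,x))-\Prob(A_{X^m}(a,b,x))\bigr|\,\td a\,\td b\,\td x\le C_p\varepsilon_m .
\]
\end{Cor}

\begin{proof}[Proof of Theorem \ref{thm:exit}]
By scaling take $R=1$, and put $V=\int_{(0,3]}y^2\nu(\td y)$. Following \cite{Fou}, cut time into blocks of length $\eta^4/v$. On each block couple the paths of $Z$ and $B$ so that their total increments satisfy the second bound in (\ref{eq:clt}). This is done independently for different blocks and independently of the other components.

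The interval $[0,t]$ is covered by $n\le\eta^{-4}(1+vt)$ blocks. By Doob's inequality, the maximum of $|Z-B|$ over their endpoints has second moment at most $Cn\ell^2$. The oscillation of $Z$ or $B$ over one block has fourth moment at most $C(\eta^8+\ell^2\eta^4)\le C\eta^8$, so the largest oscillation has second moment at most $C(n\eta^8)^{1/2}$. Both bounds are at most $C\eta^2(1+vt)$.

The sum of the differences $\xi_y-y$ over the jumps $y\in[\ell,3]$ is a martingale with variance at most $\eta^2Vt$. If $W$ is the sum of this martingale and $B-Z$, then
\[
\Exp\sup_{r\le t}W_r^2\le C\eta^2(1+Vt).
\]
If $V=0$ then $W=0$. Otherwise (\ref{eq:conc}) and the Markov property give $\Prob(\tau_1>kt_0)\le4^{-k}$ for $t_0=C/V$. By the Cauchy--Schwarz inequality,
\[
\Exp\sup_{r\le\tau_1}|W_r|\le\sum_{k\ge0}2^{-k}C\eta\sqrt{k+1}\le C\eta .
\]
Now $X^m-X=W$ on $[0,\tau_1]$, unless a jump $y>3$ occurs, necessarily at $\tau_1$. In that case $[X_{\tau_1}]=1$ and $1-[X^m_{\tau_1}]\le|W_{\tau_1}|+(2-\xi_y)^+$. Chebyshev's inequality gives $\Exp(2-\xi_y)^+\le18\eta^2$, which completes the proof.
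\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:joint}]
Fix the coupled paths and any $\Delta>\sup_{r\le\tau_R}|[X_r]-[X^m_r]|$. Since $X_{T(a)}=M_{T(a)}$ and $|X_{\tau_R}|\ge R$ when these times are finite, for $(a,b,x)\in(\Delta,R-\Delta)^3$ we have
\[
A_X(a+\Delta,b-\Delta,x-\Delta)\ \Rightarrow\ A_{X^m}(a,b,x)\ \Rightarrow\ A_X(a-\Delta,b+\Delta,x+\Delta).
\]
The indicator of $A_X$ is monotone along lines of direction $(-1,1,1)$. So it differs from that of $A_{X^m}$ on a part of the cube of volume at most $C\Delta R^2$. Let $\Delta$ decrease to the supremum and take expectations.
\end{proof}

\section{First passage and ladder processes}\label{sec:passage}
Without a lower barrier $T(a)$ may have infinite mean, and the coupled paths separate during long excursions below the maximum. The rate nevertheless persists. Put
\[
\rho=\frac{\int_{(R,\infty)}(y/R)^p\,\nu(\td y)}{\int_{(0,\infty)}(1\wedge y^2/R^2)\,\nu(\td y)},\qquad 0/0=0 .
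\]
This is finite when $\Exp(X_1^+)^p<\infty$, and zero when no jump exceeds $R$.

\begin{Thm}\label{thm:passage}
For every L\'evy process $X$ and every $R>0$,
\[
d_R(X,X^m)\le C_p(1+\rho)R\,\varepsilon_m .
\]
\end{Thm}

Integrating over $t$, the same bound applies to $\int_0^R|\Exp\te{-qT_X(a)}-\Exp\te{-qT_{X^m}(a)}|\,\td a$ for all $q>0$. The second transform is the one that \cite{Pis} expresses as a matrix exponential. The functions $\varphi_{X^m}(q,\cdot)$ and $\kappa^+_{X^m}(q,\cdot)$ are rational and explicit \cite{Pis,LM}, and the next result bounds the error made by using them for $X$. The case $q=0$ of (b) concerns the ladder height process.

\begin{Thm}\label{thm:ladder}
Suppose that no jump of $X$ exceeds $R$.
\begin{enumerate}
\item[(a)] For all $q,s>0$, $\ |\varphi_X(q,s)-\varphi_{X^m}(q,s)|\le C_p(1+sR)\,\varepsilon_m$.
\item[(b)] For all $q\ge0$ and $s\ge1/R$,
\[
\left|\log\frac{\kappa^+_X(q,s)}{\kappa^+_X(q,1/R)}-\log\frac{\kappa^+_{X^m}(q,s)}{\kappa^+_{X^m}(q,1/R)}\right|\le C_p\,sR\,\varepsilon_m\log m .
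\]
\end{enumerate}
\end{Thm}

The uniformity in time comes from the following occupation estimate. Its second half is an integrated form of the relation between the L\'evy measures of a process and of its ladder height process; compare Vigon \cite{Vig}.

\begin{Lemma}\label{lem:occ}
Let $Y$ be a L\'evy process with non-zero Gaussian coefficient, L\'evy measure $\mu$ and supremum $M$, and let
\[
\Gamma_t(\td x)=\int_0^t\Prob(Y_r\in\td x)\,\Prob(M_{t-r}\le1)\,\td r .
\]
There is a non-decreasing subadditive function $\omega$ such that $\Gamma_t(F)\le\omega(b)$ for all $t$ and all intervals $F$ of length $b$, and
\begin{equation}\label{eq:omega}
\int_{(0,\infty)}(y\wedge1)\,\omega(y\wedge1)\,\mu(\td y)\le8 .
\end{equation}
\end{Lemma}

\begin{proof}
Normalise the local times so that $\kappa^+(q,0)\kappa^-(q,0)=q$. Let $U^\pm(\td r,\td x)$ be the renewal measures of the two bivariate ladder processes, and put $U_q^\pm(\td x)=\int\te{-qr}U^\pm(\td r,\td x)$. The laws of $M_{e(q)}$ and $M_{e(q)}-Y_{e(q)}$ are then $\kappa^\pm(q,0)U^\pm_q$. Define
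\[
\omega(b)=U_0^+[0,1]\;U_0^-[0,b],
\]
which is subadditive, as renewal functions are.

By the factorisation, the Laplace transform of $t\mapsto\Gamma_t(F)$ is
\[
q^{-2}\,\Prob(Y_{e(q)}\in F)\,\Prob(M_{e(q)}\le1)=U^+_q[0,1]\int U_q^-(\td z)\,q^{-1}\Prob(M_{e(q)}-z\in F).
\]
So $\Gamma_t(F)=\int_{[0,t]}U^+(\td s,[0,1])\,\gamma(t-s)$ for almost every $t$, where
\[
\gamma(u)=\Exp\int_0^\infty\mathbf 1\bigl\{\widehat L^{-1}_l\le u,\ M_{u-\widehat L^{-1}_l}-\widehat H_l\in F\bigr\}\,\td l
\]
and $(\widehat L^{-1},\widehat H)$ is a copy of the descending ladder process independent of $M$. Both $M_{u-\widehat L^{-1}_l}$ and $-\widehat H_l$ are non-increasing in $l$. Hence $\widehat H$ increases by at most $b$ between any two values of $l$ at which the indicator is one. Conditioning on $M$ and applying the strong Markov property at the infimum of these values gives $\gamma(u)\le U_0^-[0,b]$. The first claim follows, since $\Gamma_t(F)$ is continuous in $t$.

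Letting $q\downarrow0$ shows that the occupation measure of $(M,M-Y)$ is $U_0^+\otimes U_0^-$. There is at most one time $r$ with $M_{r-}\le a<Y_r$, so the compensation formula gives
\[
1\ge\int_{[0,a]}U_0^+(\td w)\int U_0^-(\td z)\,\mu(a-w+z,\infty).
\]
Integrate over $a\in[0,2]$, keeping only $w\le1$ and $a-w\le1$. This yields
\[
2\ge U^+_0[0,1]\int\mu(\td y)\int U^-_0(\td z)\,\bigl(1\wedge(y-z)^+\bigr).
\]
Restricting to $y>0$ and $z\le(y\wedge1)/2$, and using $\omega(b/2)\ge\omega(b)/2$, gives (\ref{eq:omega}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:passage}]
Take $R=1$.

\emph{Small jumps.} To compare $X'$ and $X^m$ we use the stick-breaking coupling of Gonz\'alez C\'azares and Mijatovi\'c \cite{GM}. By (\ref{eq:clt}) and $\Exp|Z_r-B_r|\le2\sqrt{vr}$, the quantile coupling satisfies
\[
\Exp\bigl|1\wedge(X'_r)^+-1\wedge(X^m_r)^+\bigr|\le C\min\bigl(\sqrt{vr},\,\ell/\sqrt{vr}\bigr).
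\]
Use the same sticks for both processes in (\ref{eq:stick}), and this coupling on each stick. As $|1\wedge\sum a_k-1\wedge\sum b_k|\le\sum|1\wedge a_k-1\wedge b_k|$ for non-negative terms,
\[
d_1(X',X^m)\le C\int_0^\infty\min\bigl(\sqrt{vr},\,\ell/\sqrt{vr}\bigr)\frac{\td r}r\le C\sqrt\ell\le C\eta .
\]

\emph{Interpolation.} It remains to compare $X$ and $X'$ at a fixed time $t$. We may add the same small Brownian motion to both and let it vanish at the end. Let $Y^\theta$, with supremum $M^\theta$, be obtained from $X$ by replacing each jump $y\ge\ell$ by $\xi_y$ with probability $\theta$. Put
\[
\mathcal Dg(x)=\int_{[\ell,\infty)}\bigl(\Exp g(x+\xi_y)-g(x+y)\bigr)\nu(\td y).
\]
The compound Poisson series shows that $\partial_\theta\Exp g(Y_r^\theta)=r\,\Exp\mathcal Dg(Y^\theta_r)$ for bounded $g$. With $f_w(x)=f(w+x^+)$ we claim that, for bounded measurable $f$,
\begin{equation}\label{eq:interp}
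\Exp f(M^1_t)-\Exp f(M^0_t)=\int_0^1\td\theta\int_0^t\td r\int\Prob(M^\theta_{t-r}\in\td w)\,\Exp\mathcal Df_w(Y^\theta_r).
\end{equation}
(See Last \cite{Last} for related perturbation formulas.) Indeed, for $f(x)=\te{-sx}$ differentiation of (\ref{eq:spitzer}) gives
\[
\partial_\theta\varphi_{Y^\theta}(q,s)=\varphi_{Y^\theta}(q,s)\int_0^\infty\te{-qr}\,\Exp\mathcal Df_0(Y_r^\theta)\,\td r .
\]
So the two sides of (\ref{eq:interp}), which are continuous in $t$, have the same Laplace transform. For fixed $t$ both sides integrate $f$ against a finite signed measure, and the claim follows.

\emph{Estimate.} Let $f\in\mathcal F_1$, normalised to vanish on $[1,\infty)$. At a cost of at most $2\eta$, replace it by $\eta^{-1}\int_0^\eta f(\cdot+u)\,\td u$. Then $g=f_w$ vanishes for $w>1$, and for all $w$
\[
|g'|\le\mathbf 1_{[0,1]},\qquad |g''|(\td u)\le\delta_0(\td u)+2\eta^{-1}\mathbf 1_{[0,1]}(u)\,\td u .
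\]
We bound $|\Exp g(x+\xi_y)-g(x+y)|$ independently of $w$ and integrate in $x$ against $\Gamma_t$, where $\Gamma_t$ and $\omega$ are those of $Y^\theta$. Subadditivity will be used in the form $\omega(b)\le(1+b/y)\omega(y)$.

For $\ell\le y\le1$ let $K(u)=\Exp(\xi_y-u)^+-(y-u)^+$. Because $\Exp\xi_y=y$, this function is non-negative and unimodal, with $\max K\le\eta y$ and $\int K=\frac12\operatorname{Var}\xi_y\le\eta^2y^2$. From $g(x)=g(0)+\int(x-u)^+g''(\td u)$ we get
\[
|\Exp g(x+\xi_y)-g(x+y)|\le K(-x)+2\eta^{-1}\int_0^1K(u-x)\,\td u .
\]
The superlevel sets of $K$ are intervals, so the $\Gamma_t$-integral of the right side is at most
\[
\omega(y)\Bigl(\max K+\frac1y\int K\Bigr)+\frac2\eta\,\omega(1)\int K\le6\eta\,y\,\omega(y).
\]
For $y>1$ use $|g(x+\xi_y)-g(x+y)|\le|\int_y^{\xi_y}\mathbf 1_{[0,1]}(x+u)\,\td u|$. The $\Gamma_t$-integral of its expectation is at most
\[
\omega(1)\,\Exp|\xi_y-y|\le\omega(1)\bigl(\eta y+y\mathbf 1_{\{y>L\}}\bigr)\le2\eta\,y^p\omega(1).
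\]

Let $\chi(y)=(y\wedge1)\omega(y\wedge1)$ for $y>0$. Since $\chi(y/2)\ge\chi(y)/4$ and $\Prob(\xi_y\ge(y\wedge L)/2)\ge1/2$, we have $\Exp\chi(\xi_y)\ge\chi(y)/8$. Thus (\ref{eq:omega}) for $Y^\theta$ implies $\int\chi\,\td\nu\le64$, whatever $\theta$. Also $\omega(1)(y\wedge1)^2\le2\chi(y)$, so that $\omega(1)\int_{(1,\infty)}y^p\nu(\td y)\le128\rho$. The right side of (\ref{eq:interp}) is therefore at most $C\eta(1+\rho)$ in absolute value, and (\ref{eq:dual}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ladder}]
(a) When no jump exceeds $R$, the preceding proof applies to the same $X^m$ on every range $R'\ge R$. It gives $d_a(X,X^m)\le C\eta(R+a)$ for all $a>0$. Since $\varphi(q,s)=1-s\int_0^\infty\te{-sa}\Prob(T(a)\le e(q))\,\td a$, integration by parts bounds the difference by $C\eta s^2\int_0^\infty\te{-sa}(R+a)\,\td a=C\eta(1+sR)$.

(b) Take $R=1$ and $g(x)=\te{-x^+}-\te{-sx^+}$. By (\ref{eq:spitzer}), and a limit if $q=0$, the left side is at most $\int_0^\infty|\Exp g(X_r)-\Exp g(X^m_r)|\,\td r/r$. The function $g$ vanishes on $(-\infty,0]$ and satisfies $|g|\le\te{-x}$, $|g'|\le2s\te{-x}$ and $\int|g'|\le2$. So the passage from $X'$ to $X^m$ contributes at most $C\int_0^\infty\min(s\sqrt{vr},\ell/\sqrt{vr})\,\td r/r\le C\sqrt{s\ell}$.

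Let $V=\int_{(0,1]}y^2\nu(\td y)$, which we may assume positive, and $Q_r=1\wedge(Vr)^{-1/2}$. For both $X$ and $X'$ we have $G(1)\ge cV$. Hence (\ref{eq:conc}) gives $\Exp g(X_r)+\Exp g(X_r')\le CQ_r$ and $\sup_u\Exp|g'(X_r+u)|\le CsQ_r$. Let $\Sigma_r$ be the sum of the squared positive jumps of $X$ up to time $r$. By the Mecke formula,
\[
\Exp\bigl[\Sigma_r|g'(X_r+u)|\bigr]=r\int_{(0,1]}y^2\,\Exp|g'(X_r+y+u)|\,\nu(\td y)\le CsVrQ_r .
\]
Given $X$, the difference $X'_r-X_r$ is centred with variance at most $\eta^2\Sigma_r$. Therefore
\begin{align*}
\Exp|g(X_r')-g(X_r)|&\le\int_\R\Exp\Bigl[|g'(X_r+u)|\Bigl(1\wedge\frac{\eta^2\Sigma_r}{u^2}\Bigr)\Bigr]\td u\\
&\le CsQ_r\int_\R\Bigl(1\wedge\frac{\eta^2Vr}{u^2}\Bigr)\td u\le Cs\eta\,(1\wedge\sqrt{Vr}).
\end{align*}
Use this bound for $Vr\le\eta^{-2}$ and the bound $CQ_r$ for larger $r$. The integral against $\td r/r$ is then at most $Cs\eta\log(1/\eta)$.
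\end{proof}

\section{Optimality of the rates}\label{sec:lower}
The rates in Theorems \ref{thm:exit} and \ref{thm:passage} cannot be improved by any choice of the approximating process.

\begin{Thm}\label{thm:lower}
For every $R>0$ and all large $m$ there is a compound Poisson process $X$, with jumps in $[-R,R]$, such that
\[
\min\{d_R(X,Y),D_R(X,Y)\}\ge cR\,\varepsilon_m\qquad\text{for all }Y\in\mathcal C_m .
\]
Consequently both
\[
\sup_X\inf_{Y\in\mathcal C_m}D_R(X,Y)\qquad\text{and}\qquad\sup_{X:\ \nu(R,\infty)=0}\ \inf_{Y\in\mathcal C_m}d_R(X,Y)
\]
lie between $cR\,\varepsilon_m$ and $CR\,\varepsilon_m$.
\end{Thm}

The inequality of Aldous and Shepp \cite{AS} says that a phase-type law with coefficient of variation $\beta$ needs $\beta^{-2}$ phases. The next lemma shows that the costs of peaks at different scales add up, however unequal their masses are.

\begin{Lemma}\label{lem:peaks}
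There is an absolute constant $\beta_0>0$ with the following property. Let $\mu$ be the L\'evy measure of a process in $\ME_m$ and let $0<\beta\le\beta_0$. Suppose that $x_1,\dots,x_n>0$ satisfy $x_{k+1}\le x_k/10$ and
\begin{equation}\label{eq:peak}
\mu\{y:|y-x_k|\le\beta x_k\}\ge0.98\,\mu[x_k/3,\infty)>0,\qquad k=1,\dots,n .
\end{equation}
Then $m\ge cn/\beta$. If the process is in $\PH_m$, then $m\ge cn/\beta^2$.
\end{Lemma}

\begin{proof}
For each $k$ choose at least $1/(9\beta)$ points $z\in[x_k/3,2x_k/3]$ with spacing $3\beta x_k$, and put $F_z=\{u:|z+u-x_k|\le\beta x_k\}$. For $\beta\le1/12$ all these intervals are disjoint and lie in $(0,\infty)$. The square matrix with entries
\[
\mu(z+F_{z'})=\ba\te{\bT z}\int_{F_{z'}}\te{\bT u}\bt\,\td u
\]
has rank at most $m$. Its entries are non-negative, and a row belonging to scale $k$ sums to at most $\mu[x_k/3,\infty)$. By (\ref{eq:peak}) the matrix is strictly diagonally dominant, hence invertible. So $m\ge n/(9\beta)$.

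Now let $\bT$ be a transient generator on a set $E$ of at most $m$ states. For $F\subset E$ let $\bT_F$ be its restriction to $F$, and put
\[
A_F(s)=s\tr(s\bI-\bT_F)^{-1},\qquad s>0 .
\]
For the chain killed on leaving $F$, let $q_i$ be the rate of leaving $i$ and $\vartheta_i\le\infty$ the time from leaving $i$ until the return. The $i$th term of $A_F(s)$ equals $(1+q_i(1-\Exp\te{-s\vartheta_i})/s)^{-1}$. Hence each $A_F$ is non-decreasing, and $0\le A_E\le m$. We shall show that each peak forces $A_E$ to increase by $c/\beta^2$ on a separate range of $s$.

Fix $k$ and put $y=x_k/2$ and $w=\beta x_k$. Restrict $\mu$ to $(y,\infty)$, shift it to the origin and normalise. The result is a phase-type law with the same generator $\bT$, which gives mass at least $0.98$ to $[y-w,y+w]$. The cofactor expansion
\[
(s\bI-\bT)^{-1}_{ij}=\sum_{\substack{i=i_0,\dots,i_r=j\\ \text{distinct}}}T_{i_0i_1}\cdots T_{i_{r-1}i_r}\,
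\frac{\det(s\bI-\bT_{E\setminus\{i_0,\dots,i_r\}})}{\det(s\bI-\bT)}
\]
shows that its Laplace transform is a convex combination of the functions $\det(s\bI-\bT_F)/\det(s\bI-\bT)$, each normalised to be one at $s=0$. Logarithmic differentiation identifies such a function as
\[
\exp\Bigl(-\int_0^\infty(1-\te{-sx})\Lambda(\td x)\Bigr),\qquad
\Lambda(\td x)=\bigl(\tr\te{\bT x}-\tr\te{\bT_Fx}\bigr)\frac{\td x}x\ge0 .
\]
So the law is a mixture of infinitely divisible laws. (This is the decomposition of a Markov path into its loop erasure and a Poisson family of loops; see \cite{LeJ}.) At least one component, say $\zeta$ with set $F$ and L\'evy measure $\Lambda$, has $\Prob(|\zeta-y|\le w)\ge0.98$.

For $|u|\le1/w$ we have $|\Exp\te{\ii u\zeta}|\ge0.98\cos1-0.02>1/2$, that is, $\int(1-\cos ux)\Lambda(\td x)\le\log2$. Averaging over these $u$ gives
\[
\Lambda(2w,\infty)\le2\log2,\qquad\int_0^{2w}x^2\Lambda(\td x)\le C_1w^2
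\]
with $C_1$ absolute. Let $\zeta'$ be the part of $\zeta$ made of the jumps of size at most $2w$. The independent remainder vanishes with probability at least $1/4$, so $\Prob(|\zeta'-y|>w)\le0.08$. By Chebyshev's inequality the mean $\int_0^{2w}x\Lambda(\td x)$ of $\zeta'$ is within $Cw$ of $y$. It thus lies in $[0.9y,1.1y]$ if $\beta_0$ is small. Since $A_E(s)-A_F(s)=\int sx\,\te{-sx}\Lambda(\td x)$, it follows that
\[
0.9sy-C_1s^2w^2\le A_E(s)-A_F(s)\le1.1sy+2 .
\]
Take $s_k=y/(10C_1w^2)=1/(20C_1\beta^2x_k)$. As $A_F$ is non-decreasing, for small $\beta_0$,
\[
A_E(s_k)-A_E(s_k/10)\ge0.8s_ky-0.11s_ky-2\ge c/\beta^2 .
\]
The intervals $(s_k/10,s_k]$ are disjoint, and summation over $k$ gives $m\ge cn/\beta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $R=1$. Let $K$ be the largest integer with $10^{K+1}\le m^{1/40}$, and put
\[
h=10^{-K-1},\qquad x_k=10^{-k},\qquad N_k=\frac{c_0}{Kx_k^2},\qquad c_0=10^{-7}.
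\]
Let $X$ be compound Poisson with L\'evy measure
\[
\nu=h^{-1}\delta_h+\sum_{k=1}^KN_k(\delta_{x_k}+\delta_{-x_k}).
\]
It lives on $h\Z$, and its total jump rate is at most $h^{-2}$. Also $X_t-t$ is a martingale with variance $(h+2c_0)t$, so for large $m$
\begin{equation}\label{eq:tube}
\Prob\Bigl(\sup_{t\le1/2}|X_t-t|>0.01\Bigr)\le0.01 .
\end{equation}
Let $Y\in\mathcal C_m$ have L\'evy measure $\mu$, Gaussian coefficient $\sigma$ and $\Exp\te{\ii uY_t}=\te{-t\Psi(u)}$. It suffices to show that $\min\{d_1,D_1\}<\delta\le m^{-1/4}$ implies $\delta\ge c\varepsilon_m$. Under this assumption every Lipschitz $f:[0,\infty)\to[0,1]$ that is constant on $[1,\infty)$ satisfies
\begin{equation}\label{eq:H}
|\Exp f(M^Y_t)-\Exp f(M_t^X)|\le\delta\operatorname{Lip}(f)+\Prob(\tau_1\le t).
\end{equation}

\emph{Step 1: $Y$ is almost a lattice process.} Let $w=200\delta$, which is $o(h)$, and let $E_t=h\Z\cap[t-0.01,t+0.01]$. Apply (\ref{eq:H}) to $f=1\wedge(2/w)\dist(\cdot,E_t)$ and use (\ref{eq:tube}). This gives $\Prob(\dist(M^Y_t,E_t)\ge w/2)\le0.03$ for $t\le1/2$.

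Let $\lambda$ be independent and uniform on $[0,1/2]$. By (\ref{eq:stick}), $Y_\lambda^+$ is the difference between a variable distributed as $M^Y_{1/2}$ and $\widetilde M^Y_{1/2-\lambda}$. So with probability at least $0.94$ it is within $w$ of $h\Z$ and within $0.025$ of $\lambda$. Hence
\[
\Prob\bigl(0<Y_\lambda<1,\ \dist(Y_\lambda,h\Z)\le w\bigr)\ge0.89 .
\]
It follows that $\Exp\cos(uY_\lambda)\ge1/2$ for $|u|\le1/2$, and also for $u\in(2\pi/h)\Z$ with $|u|\le1/(2w)$. As $|\Exp\te{\ii uY_\lambda}|\le4/|\Psi(u)|$, we have $|\Psi(u)|\le8$ on both sets. Averaging $\operatorname{Re}\Psi$ over each of them yields
\begin{equation}\label{eq:lattice}
\frac{\sigma^2}{w^2}+\int\Bigl(1\wedge\frac{\dist(y,h\Z)^2}{w^2}\Bigr)\mu(\td y)+\int(1\wedge y^2)\,\mu(\td y)\le C_2
\end{equation}
with $C_2$ absolute.

Write $Y=J+S$, where $J$ is the sum of the jumps of modulus greater than $w$. By (\ref{eq:lattice}), $J$ has rate at most $Ch^{-2}$, and $S$ has variance at most $Cw^2$ per unit time. The bound $|\Psi(u)|\le8$ at a point $u\ge c/w$ then gives $|\Exp S_1|\le Cwh^{-2}$. So $\Exp\sup_{t\le1}|S_t|\le C\delta h^{-2}$.

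\emph{Step 2: $\mu$ has the same peaks as $\nu$.} Let $f$ be as in (\ref{eq:H}), with $f=0$ on $(-\infty,h]$ and $\operatorname{Lip}(f)\le4/h$. Two or more jumps of $X$ or $J$ occur by time $t\le1$ with probability $O(h^{-4}t^2)$. Therefore $\Prob(\tau_1\le t)=O(h^{-4}t^2)$ and
\[
\Exp f(M^X_t)=t\int f\,\td\nu+O(h^{-4}t^2),\qquad
\Exp f(M^Y_t)=t\int f\,\td\mu+O(h^{-4}t^2+\delta h^{-3}).
\]
With $t=\sqrt\delta$, (\ref{eq:H}) gives $|\int f\,\td\mu-\int f\,\td\nu|\le Ch^{-4}\sqrt\delta\le Cm^{-1/40}$. This is $o(N_k)$ uniformly in $k$. Let $F_k=(x_k-h/2,x_k+h/2)$. Piecewise linear choices of $f$, together with $\sum_{j\le k}N_j\le\frac{100}{99}N_k$, show that for large $m$
\begin{equation}\label{eq:mass}
\mu(F_k)\ge0.999N_k,\qquad\mu[x_k/3,\infty)\le1.011N_k .
\end{equation}

\emph{Step 3: the peaks are narrow.} By (\ref{eq:lattice}), at least $K/2$ indices $k$ satisfy
\[
\int_{F_k}\Bigl(1\wedge\frac{(y-x_k)^2}{w^2}\Bigr)\mu(\td y)\le\frac{2C_2}K .
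\]
Fix an absolute $A$ with $2C_2/(c_0A^2)\le0.001$. For large $m$, at least $K/3$ of these indices also satisfy $Ax_k\le1$. For them
\[
\mu\{y\in F_k:|y-x_k|>Awx_k\}\le\frac{2C_2}{KA^2x_k^2}\le0.001N_k .
\]
With (\ref{eq:mass}) this gives (\ref{eq:peak}) for $\beta=Aw=200A\delta$. Lemma \ref{lem:peaks} yields $m\ge cK/\delta$ for $\ME_m$ and $m\ge cK/\delta^2$ for $\PH_m$. Since $K\ge c\log m$, we conclude that $\delta\ge c\varepsilon_m$. The last assertion of the theorem follows from Theorems \ref{thm:exit} and \ref{thm:passage} with $p=2$.
\end{proof}

\section{Large positive jumps}\label{sec:large}
In view of Theorem \ref{thm:exit} one might hope that a better approximating process would remove $\rho$ from Theorem \ref{thm:passage}. This is impossible, because a large jump can bring the process back from a great depth to a precise position.

\begin{Thm}\label{thm:large}
Let $X$ be compound Poisson with L\'evy measure $\delta_{1/3}+\delta_m+\delta_{2/3-m}$. For large $m$,
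\[
\inf_{Y\in\PH_m}d_1(X,Y)\ge c\,m^{-9/19},\qquad\inf_{Y\in\ME_m}d_1(X,Y)\ge c\,m^{-18/19}.
\]
\end{Thm}

\begin{proof}
Let $Y\in\mathcal C_m$ and $\delta=d_1(X,Y)\vee m^{-1}$. We may assume that $\delta$ is smaller than any given absolute constant. Note that $X$ lives on $\frac13\Z$.

\emph{Step 1: $Y$ is almost compound Poisson.} Let $t_0$ be a small absolute constant and $w=2\delta/t_0^2$. For each $t$, under the quantile coupling, $M_t^Y\wedge1$ and $M_t^X\wedge1$ differ by $w/2$ or more with probability at most $t_0^2$. Also $\Prob(M^X_t=1/3)=t+O(t^2)$. So, with $\lambda$ uniform on $[0,t_0]$,
\begin{gather*}
\Prob(|M^Y_{t_0}-1/3|<w/2)\ge t_0-Ct_0^2,\\
\Prob(w/2\le\widetilde M^Y_{t_0-\lambda}<1/3+w/2)\le t_0/2+Ct_0^2 .
\end{gather*}
By (\ref{eq:stick}), $\Prob(|Y_\lambda-1/3|\le w)\ge c$. Then (\ref{eq:conc}) gives $G(w)\le C$ for $Y$.

Write $Y=J+S$, where $J$ is the sum of the jumps of modulus greater than $w$. Its rate is at most $C$, and $S$ has variance at most $Cw^2$ per unit time. Let $b=\Exp S_1$. Between two jumps of $J$ in $[0,t_0]$, the process $Y$ spends time at most $2(w+\sup_{r\le t_0}|S_r-br|)/|b|$ within $w$ of $1/3$. Taking expectations gives $|b|\le Cw$. Hence $\Exp\sup_{r\le t}|S_r|\le C\delta(1+t)$, and
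\begin{equation}\label{eq:J}
|\Exp f(M^J_t)-\Exp f(M_t^X)|\le C\delta,\qquad f\in\mathcal F_1,\ t\le1 .
\end{equation}

\emph{Step 2: the jumps of $Y$.} Let $\mu$ be the L\'evy measure of $J$, let $\mu_-$ be its reflected restriction to the negative half-line, and put $\gamma=\delta^{1/3}$. For $f\in\mathcal F_1$ with $f(0)=0$ we have $\Exp f(M_t^J)=a_1t+a_2t^2/2+O(t^3)$, where $a_1=\int f(y^+)\mu(\td y)$ and
\[
a_2=\iint\bigl[f(0\vee y\vee(y+y'))-f(y^+)-f(y'^+)\bigr]\mu(\td y)\mu(\td y').
\]
By (\ref{eq:J}) at $t=\gamma$ and $t=2\gamma$, both coefficients agree with those of $X$ up to $O(\gamma)$.

Take $f=\dist(\cdot,\{0,1/3\}\cup[1,\infty))$ in $a_1$. This shows that moving each positive jump to the nearest point of that set costs a total displacement $O(\gamma)$ under $\mu$. By $a_1$ again, the resulting masses of $\{1/3\}$ and $[1,\infty)$ are $1+O(\gamma)$. Rescale both to one, so that the positive part becomes $\delta_{1/3}+\mu_1$ with $\mu_1$ a probability on $[1,\infty)$. These changes alter $a_2$ by $O(\gamma)$.

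Two positive jumps now contribute to $a_2$ exactly as they do for $X$. The only other contribution comes from a negative jump followed by a positive one. So for $f\in\mathcal F_1$, normalised now by $f(1)=0$,
\begin{multline}\label{eq:second}
\int\bigl[f((\tfrac13-z)^+)-f(\tfrac13)\bigr]\mu_-(\td z)+\iint f((y-z)^+)\,\mu_-(\td z)\mu_1(\td y)\\
=f(0)-f(\tfrac13)+f(\tfrac23)+O(\gamma).
\end{multline}
First take $f_1=\frac13\wedge\dist(\cdot,\{\frac23\}\cup[1,\infty))$. This shows that the double integral is $O(\gamma)$ for $f_1$, and hence for every $f$ with $0\le f\le f_1$. Next take $f(x)=x\wedge(\frac13-x)^+$ and $f(x)=(\frac13-x)^+$. They give $\int z\wedge(\frac13-z)^+\mu_-(\td z)=O(\gamma)$ and $\int(z\wedge\frac13)\mu_-(\td z)=\frac13+O(\gamma)$, so that
\[
\int_{z<1/6}z\,\mu_-(\td z)=O(\gamma),\qquad\mu_-[\tfrac16,\infty)=1+O(\gamma).
\]
Finally take $f(x)=(\frac13-|x-\frac23|)^+$, for which $f((y-z)^+)\le z$ when $y\ge1$. This gives
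\[
\iint_{z\ge1/6}\bigl(\tfrac13\wedge|y-z-\tfrac23|\bigr)\mu_-(\td z)\mu_1(\td y)=O(\gamma).
\]
By Fubini's theorem and the triangle inequality there is $z_0\ge1/6$ such that, with $y_0=z_0+2/3$,
\begin{equation}\label{eq:atoms}
\int(1\wedge|y-y_0|)\,\mu_1(\td y)+\int_{z\ge1/6}(1\wedge|z-z_0|)\,\mu_-(\td z)=O(\gamma).
\end{equation}
Let $X^*$ be compound Poisson with L\'evy measure $\delta_{1/3}+\delta_{y_0}+\delta_{2/3-y_0}$. Matching the jumps one by one, we can couple it with $Y$ so that $\Exp(1\wedge|Y_t-X^*_t|)\le C\gamma t$ for $t\ge1$.

\emph{Step 3: $y_0$ is large.} The variable $X^*_t$ has mean $t$ and variance at most $Cy_0^2t$. So for $t\ge4$
\[
\Prob(M_t^X=0)-\delta\le\Exp(1-M^Y_t)^+\le\Prob(Y_t<1)\le Cy_0^2/t+C\gamma t .
\]
On the other hand, $M^X_t=0$ if the first jump of $X$ is negative, the negative jumps thereafter outnumber those of size $m$ until time $t$, and there are at most $m$ jumps by then. The reflection principle for simple random walk gives $\Prob(M^X_t=0)\ge ct^{-1/2}-3t/m$. Since $m^{-1}\le\delta\le\gamma$, we obtain $ct^{-1/2}\le Cy_0^2/t+C\gamma t$. Taking $t$ to be a small multiple of $\gamma^{-2/3}$ yields $y_0\ge c\delta^{-1/18}$.

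\emph{Step 4: the peak near $y_0$ is narrow.} Apply (\ref{eq:J}) with $t=1$ and $f(x)=\dist(x\wedge1,\frac13\Z)$, for which $f(M_1^X)=0$. Keep only the event that $J$ makes exactly two jumps, a negative one followed by a positive one. This gives
\[
\iint_{|y-y_0|\le1/20,\ |z-z_0|\le1/20}|y-z-\tfrac23|\,\mu(\td y)\mu_-(\td z)\le C\delta .
\]
By (\ref{eq:atoms}) both intervals of integration have mass $1+O(\gamma)$. So there is a point $x_1$ within $1/20$ of $y_0$ with $\mu\{|y-x_1|\le C\delta\}\ge0.99$, while $\mu[x_1/3,\infty)\le1+O(\gamma)$. In this region $\mu$ is the L\'evy measure of $Y$. Lemma \ref{lem:peaks} applies with $n=1$ and $\beta=C\delta/x_1\le C\delta^{19/18}$. It gives $m\ge c\delta^{-19/9}$ for $\PH_m$ and $m\ge c\delta^{-19/18}$ for $\ME_m$. In both cases $\delta>1/m$ for large $m$, so $\delta=d_1(X,Y)$, and the theorem follows.
\end{proof}

\end{document}
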